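# Simple graphs and heteroclinic networks in $\mathbb R^4$: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podvigina and Lohse classified simple heteroclinic networks in $\mathbb R^4$ by listing the finite subgroups of O(4) whose isotropy axes are all simple, together with the incidence graphs of their axes and planes. We derive this classification directly, using neither the list of finite subgroups of SO(4) nor tables of their isotropy subgroups. The graph is identified with the singular set of $S^3/\Gamma$, and in the main case it is read off from a plane lattice modulo 2. The original theorem on SO(4) is not correct as stated: there are seven graphs rather than six, and the list of groups needs amending. We prove the corrected statement in full. The results on the remaining subgroups of O(4) and on maximal networks are recovered unchanged.

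## 1 Introduction

Heteroclinic networks can persist under perturbation when the equations have symmetry. Consider a smooth system
$$\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\quad(x\in\mathbb R^4,\ \gamma\in\Gamma),\tag{1}$$
with a finite group $\Gamma\subset\mathrm O(4)$. The equilibria of a simple network lie on axes fixed by subgroups of $\Gamma$, and its connections lie in fixed planes. The possible networks are therefore governed by the way these axes and planes meet.

Simple cycles in $\mathbb R^4$ were classified by Krupa and Melbourne [5], Sottocornola [10], and Podvigina and Chossat [7]. Podvigina and Lohse [8] passed from cycles to networks by recording the incidences of axes and planes in a graph. Their main result, Theorem 1 of [8], lists the subgroups of SO(4) with simple graphs and assigns one of six graphs to each. Its proof relies on the classification and the appendix tables of [7], which were compiled family by family from Du Val's list [4]. We know of no other proof.

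Related objects are familiar in geometry. The singular set of an orientable 3-orbifold is a trivalent graph. Spherical examples were described by Dunbar [3], and Mecchia and Seppi [6] computed, family by family, Seifert invariants from which singular sets can be recovered. We borrow two ideas from this literature. One is the picture of four strands closed up at both ends, known from two-bridge links and their tunnels [1, 3]. The other is the treatment of groups with an invariant torus as plane crystallographic groups, developed by Rastanawi and Rote [9]. We prove what we need of both.

Our contributions are (i) a short proof of the classification, assuming only Goursat's lemma and standard facts about finite rotation groups in $\mathbb R^3$, and (ii) a correction of its statement. The correction cannot be avoided: Remark 1 checks a counterexample independently of our classification, and Remark 2 lists the changes.

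Section 2 fixes notation. In Section 3 we find the simple graphs of subgroups of SO(4) (Theorem 1) and of the other subgroups of O(4) (Theorem 2), and then the maximal networks (Theorem 3). Section 4 gives a brief summary.

## 2 Background

### 2.1 Isotropy axes and planes

An *isotropy axis* or *isotropy plane* of a finite group $\Gamma\subset\mathrm O(4)$ is the fixed-point space of a subgroup, of dimension one or two respectively. We identify each of the two semiaxes of an isotropy axis with its unit vector and call this vector an *axis point*. An axis point is *simple* if all isotypic components of $\mathbb R^4$ under its stabiliser are one-dimensional.

If $\Gamma\subset\mathrm{SO}(4)$, the stabiliser of a unit vector $\mathbf q$ is a finite group of rotations of $\mathbf q^\perp\cong\mathbb R^3$. Hence $\mathbf q$ is an axis point if and only if its stabiliser is non-cyclic, and it is simple if and only if the stabiliser is a Klein four-group. The three involutions of that group are *half-turns*, that is, rotations by $\pi$ about a plane.

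### 2.2 Quaternions and subgroups of SO(4)

The facts in this subsection are standard, see [2, 4]. Identify $\mathbb R^4$ with the quaternions, with units $i,j,k$. Every element of SO(4) has the form $(\mathbf l;\mathbf r):\mathbf q\mapsto\mathbf l\mathbf q\mathbf r^{-1}$, where $\mathbf l,\mathbf r\in S^3$ are unique up to a common sign. It fixes $\mathbf q$ exactly when $\mathbf l=\mathbf q\mathbf r\mathbf q^{-1}$.

Thus the half-turns are the pairs $(\mathbf a;\mathbf b)$ of pure unit quaternions. Those fixing a simple axis point have the form
$$(\mathbf a;\mathbf b),\quad(\mathbf a';\mathbf b'),\quad(\mathbf a\mathbf a';\mathbf b\mathbf b'),\qquad \mathbf a\perp\mathbf a',\quad \mathbf b\perp\mathbf b'.\tag{2}$$
Conversely, any such triple fixes an axis point, because some rotation of $\mathbb R^3$ takes $\mathbf b,\mathbf b'$ to $\mathbf a,\mathbf a'$.

Up to conjugacy, the finite subgroups of $S^3$ are the cyclic groups $\mathbb Z_n=\langle e^{2\pi k/n}\rangle$, the binary dihedral groups $\mathbb D_n=\mathbb Z_{2n}\cup\mathbb Z_{2n}i$, and the binary polyhedral groups $\mathbb T,\mathbb O,\mathbb I$. We write $\mathbb V=\mathbb D_2$ and take $\mathbb V\subset\mathbb T\subset\mathbb O$ and $\mathbb T\subset\mathbb I$. We use two properties of the polyhedral groups.

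* **(P1)** Their proper normal subgroups not contained in $\{\pm1\}$ are $\mathbb V\subset\mathbb T$, $\mathbb T\subset\mathbb O$ and $\mathbb V\subset\mathbb O$, with quotients $\mathbb Z_3$, $\mathbb Z_2$ and $S_3$.
* **(P2)** The pure elements of $\mathbb T$ are conjugate under $\mathbb T$, and so are those of $\mathbb O\setminus\mathbb T$. The pure elements of $\mathbb I$ are conjugate under $\mathbb I$.

For $\Gamma\subset\mathrm{SO}(4)$, let $G\subset S^3\times S^3$ be its preimage and let $\mathbf L,\mathbf R$ be the projections of $G$. Put $\mathbf L_K=\{\mathbf l:(\mathbf l;1)\in G\}$ and $\mathbf R_K=\{\mathbf r:(1;\mathbf r)\in G\}$. Goursat's lemma says that $G$ consists of the pairs matched by an isomorphism $\mathbf L/\mathbf L_K\to\mathbf R/\mathbf R_K$. One writes $\Gamma=(\mathbf L\mid\mathbf L_K;\mathbf R\mid\mathbf R_K)$. Conjugating $\Gamma$ by quaternion conjugation, an element of O(4), interchanges the two sides.

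Where the isomorphism matters, we specify $G$ as the group generated by $\mathbf L_K\times\mathbf R_K$, $(i;i)$ and one further pair:

| Group | Further generator |
|---|---|
| $(\mathbb D_{2K_1r}\mid\mathbb Z_{\kappa K_1};\mathbb D_{2K_2r}\mid\mathbb Z_{\kappa K_2})_s$, with $\kappa\in\{4,2,1\}$ and $s$ prime to $4r/\kappa$ | $(e^{\pi k/(2K_1r)};e^{\pi ks/(2K_2r)})$ |
| $(\mathbb D_{2K_1}\mid\mathbb Z_{2K_1};\mathbb D_{2K_2}\mid\mathbb Z_{2K_2})_f$ | $(e^{\pi k/(2K_1)}i;e^{\pi k/(2K_2)})$ |
| $(\mathbb D_{2K_1}\mid\mathbb Z_{K_1};\mathbb D_{2K_2}\mid\mathbb Z_{K_2})_f$ | $(j;-k)$ |

The last two families are absent from Du Val's list, see [2] and families 33 and 33′ in [6]. We write $m\wedge n$ for the greatest common divisor.

## 3 Graphs

### 3.1 Groups and graphs

**Definition 1** ([8]). The *graph* of $\Gamma$ has a vertex for each orbit of axis points and an edge for each orbit of isotropy planes containing an axis point. Incidence is given by inclusion. The graph is *simple* if all axis points are simple.

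Loops and multiple edges are allowed. The following graphs will occur, the first six being those of [8].

* **I:** two vertices joined by an edge, with a loop at each.
* **II:** two vertices joined by three edges.
* **III:** the complete graph on four vertices.
* **IV:** a square with two opposite sides doubled.
* **V:** the complete bipartite graph on $3+3$ vertices.
* **VI:** the triangular prism.
* **VII:** vertices $1,2,3,4$, a loop at $1$, single edges $12$, $23$, $24$, and a double edge $34$.

**Lemma 1.** *Let $\Gamma\subset\mathrm{SO}(4)$ have a simple graph, and let $\Sigma\subset S^3$ be the set of points with non-trivial stabiliser. The graph of $\Gamma$ is $\Sigma/\Gamma$ with the components containing no vertex discarded. Every vertex has degree three, and the edges correspond to the conjugacy classes of half-turns that fix an axis point.*

**Proof:** The set $\Sigma$ is a union of great circles, one in each isotropy plane, which meet only at axis points. Three circles pass through each axis point, and its stabiliser preserves and reverses each of them. This gives degree three.

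Let $C$ be a circle containing axis points. The reflection of $C$ in any of them is induced by $\Gamma$, so the arcs into which they cut $C$ are all equivalent. No element reverses an arc, since its midpoint would then be an axis point. Hence the orbit of $C$ gives exactly one edge of $\Sigma/\Gamma$. Finally, $C$ is the fixed circle of exactly one half-turn. **QED**

Suppose now that $\mathbf L$ and $\mathbf R$ are among the groups $\mathbb D_n$ and that $(i;i)\in G$. We use Euler angles on $S^3$:
$$\mathbf q(x,y,t)=e^{\pi xk}e^{\pi ti/2}e^{-\pi yk}=\cos\tfrac{\pi t}2\,e^{\pi(x-y)k}+\sin\tfrac{\pi t}2\,e^{\pi(x+y)k}i,\qquad0\le t\le1.$$
For $0<t<1$, the point $p=(x,y)$ is determined modulo $\Lambda_0=\mathbb Z(1,1)+\mathbb Z(1,-1)$. At $t=0$ and $t=1$ these tori collapse to circles $C_+$ and $C_-$, where $C_\pm=\mathbb R^2/(\Lambda_0+\mathbb R(1,\pm1))$.

The pair $(e^{\pi ak};e^{\pi bk})$ translates $p$ by $(a,b)$, while
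$$(i;i):(x,y,t)\mapsto(-x,-y,t),\qquad(j;-k):(x,y,t)\mapsto(-x,y,1-t).\tag{3}$$
Hence $\Gamma=W/\Lambda_0$, where $W$ is a group of plane maps $(x,y)\mapsto(\pm x+a,\pm y+b)$. Let $\Lambda\supset\Lambda_0$ be its lattice of translations. The subgroup
$$W_0=\{p\mapsto\pm p+\lambda:\lambda\in\Lambda\}$$
has index at most two and preserves $t$. The other elements send $t$ to $1-t$. Write
$$(1,\pm1)=d_\pm u_\pm,\qquad d_\pm\in\mathbb N,\quad u_\pm\text{ primitive in }\Lambda.$$
For vectors, $\equiv$ denotes congruence modulo $2\Lambda$.

**Lemma 2.** *The group $\Gamma_0=W_0/\Lambda_0$ acts as follows.*

*(i) The points with $0<t<1$ and non-trivial stabiliser form, modulo $\Gamma_0$, four arcs $\{\lambda/2\}\times(0,1)$, $\lambda\in\Lambda/2\Lambda$, which we call strands. Their stabilisers have order two.*

*(ii) The quotient $C_\pm/\Gamma_0$ is a segment. Each of its ends is reached by two strands, of the form $\lambda$ and $\lambda+u_\pm$. The stabiliser is cyclic of order $d_\pm$ at inner points and dihedral of order $2d_\pm$ at the ends.*

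**Proof:** (i) The map $p\mapsto\lambda-p$ fixes only $\lambda/2$. Two such centres $\lambda/2$ and $\lambda'/2$ are $W_0$-equivalent exactly when $\lambda\equiv\lambda'$.

(ii) Complete $u=u_\pm$ to a basis $u,v$ of $\Lambda$. Then $C_\pm/\Lambda=\mathbb Rv/\mathbb Zv$, and $p\mapsto-p$ folds this circle onto a segment with ends $0$ and $v/2$. The strands $0,u$ reach the first end, and the strands $v,v+u$ reach the second. The translations fixing a point of $C_\pm$ are, modulo $\Lambda_0$, the $d_\pm$ multiples of $u$. Only at the ends does the stabiliser also contain point reflections, and these invert the translations. **QED**

Thus there are three possibilities at each circle $C_\pm$.

* If $d_\pm=1$, the strands are joined in pairs and no vertex arises.
* If $d_\pm=2$, each pair meets at a simple vertex, and these two vertices are joined by an edge.
* If $d_\pm\ge3$, there is a non-simple axis point.

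**Theorem 1.** *A finite group $\Gamma\subset\mathrm{SO}(4)$ has a non-empty simple graph if and only if it is conjugate in $\mathrm O(4)$ to a group in the following table. The graph is the one shown there. In rows 2–4, $N=K_2^2-s^2K_1^2$.*

| | Group | Conditions | Graph |
|---|---|---|---|
| 1 | $(\mathbb D_{2K_1}\mid\mathbb D_{2K_1};\mathbb D_{2K_2}\mid\mathbb D_{2K_2})$ | $K_1\wedge K_2=1$ | V if $K_1+K_2$ is even, otherwise VI |
| 2 | $(\mathbb D_{2K_1r}\mid\mathbb Z_{4K_1};\mathbb D_{2K_2r}\mid\mathbb Z_{4K_2})_s$ | $K_1\wedge K_2=r\wedge N=1$ | IV |
| 3 | $(\mathbb D_{2K_1r}\mid\mathbb Z_{2K_1};\mathbb D_{2K_2r}\mid\mathbb Z_{2K_2})_s$ | $K_1,K_2$ odd, $K_1\wedge K_2=r\wedge\frac N4=1$ | III |
| 4 | $(\mathbb D_{2K_1r}\mid\mathbb Z_{K_1};\mathbb D_{2K_2r}\mid\mathbb Z_{K_2})_s$ | $K_1,K_2$ odd, $K_1\wedge K_2=r\wedge\frac N8=1$ | I if $r$ is even, otherwise II |
| 5a | $(\mathbb D_{2K_1}\mid\mathbb D_{K_1};\mathbb D_{2K_2}\mid\mathbb D_{K_2})$ | $K_1\wedge K_2=1$ | IV if $K_1+K_2$ is even, otherwise II |
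| 5b | as in 5a | $K_1\wedge K_2=2$, $4\nmid K_1+K_2$ | VII |
| 6a | $(\mathbb D_{2K_1}\mid\mathbb D_{K_1};\mathbb D_{2K_2}\mid\mathbb Z_{4K_2})$ | $K_1$ odd, $K_1\wedge K_2=1$ | IV |
| 6b | as in 6a | $K_1$ even, $\frac{K_1}2\wedge K_2=1$ | I if $K_2$ is even, otherwise II |
| 7a | $(\mathbb D_{2K_1}\mid\mathbb Z_{2K_1};\mathbb D_{2K_2}\mid\mathbb Z_{2K_2})_f$ | $K_1,K_2$ odd, $K_1\wedge K_2=1$ | III |
| 7b | as in 7a | $K_1\wedge K_2=2$ | I if $4\mid K_1+K_2$, otherwise II |
| 8 | $(\mathbb D_{2K_1}\mid\mathbb Z_{K_1};\mathbb D_{2K_2}\mid\mathbb Z_{K_2})_f$ | $K_1,K_2$ odd, $K_1\wedge K_2=1$ | II |
| 9 | $(\mathbb D_{2K}\mid\mathbb D_{2K};\mathbb T\mid\mathbb T)$ | none | I if $K$ is even, otherwise II |
| 10 | $(\mathbb D_{2K}\mid\mathbb D_{2K};\mathbb I\mid\mathbb I)$ | $K\wedge15=1$ | as in row 9 |
| 11 | $(\mathbb D_{2K}\mid\mathbb Z_{4K};\mathbb O\mid\mathbb T)$ | $3\nmid K$ | as in row 9 |
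| 12 | $(\mathbb D_{2K}\mid\mathbb D_K;\mathbb O\mid\mathbb T)$ | $3\nmid K$, $K\not\equiv2\pmod4$ | as in row 9 |
| 13 | $(\mathbb D_{2K}\mid\mathbb Z_{4K/3};\mathbb O\mid\mathbb V)$ | $9\mid K$ | as in row 9 |
| 14 | $(\mathbb D_{2K}\mid\mathbb D_{2K};\mathbb O\mid\mathbb O)$ | $K\wedge6=1$ | III |

For special parameter values, different rows may describe conjugate groups.

**Proof:** If there is a simple axis point, then by (2) both $\mathbf L$ and $\mathbf R$ contain a conjugate of $\mathbb V$. So we may take each of them to be polyhedral or some $\mathbb D_{2K}$. In each resulting case we determine exactly when the graph is non-empty and simple, which proves both implications.

**(A) Both groups are polyhedral.** We show that some stabiliser contains a tetrahedral group, so the graph is never simple.

Suppose the common quotient has order at most six. By (P1), $\mathbb V\times\mathbb V\subset G$. On both sides, $\omega=(-1+i+j+k)/2$ generates the unique Sylow 3-subgroup of the quotient, which may be trivial. Hence $G$ contains $(\omega;\omega)$ or $(\omega;\omega^{-1})$. In the first case the point $1$ has the required stabiliser. In the second case so does $(i-j)/\sqrt2$, which normalises $\mathbb V$ and inverts $\omega$.

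Otherwise $\mathbf L_K=\mathbf R_K\subset\{\pm1\}$, and $G$ induces an isomorphism $\mathbf L/{\pm1}\to\mathbf R/{\pm1}$. All embeddings of $A_4$ in SO(3) are conjugate, since $A_4$ has only one faithful three-dimensional representation. So there is a $\mathbf q$ such that, for every $\mathbf t\in\mathbb T$, one of the pairs $(\mathbf t;\pm\mathbf q^{-1}\mathbf t\mathbf q)$ lies in $G$. The squares of these pairs fix $\mathbf q$, and squares generate $\mathbb T$.

**(B) $\mathbf L=\mathbb D_{2K}$ and $\mathbf R$ is polyhedral.** A quotient of $\mathbf L$ has a cyclic subgroup of index at most two and is not $\mathbb Z_3$. By (P1), the common quotient is trivial, $\mathbb Z_2$ or $S_3$. These possibilities give the six families in rows 9–14. The choice of isomorphism is immaterial, since all automorphisms of these quotients are inner.

*Existence of axis points.* In rows 9, 10 and 14 we have $\mathbb V\times\mathbb V\subset G$. In rows 11–13, every pure $\mathbf b\in\mathbb O\setminus\mathbb T$ is paired with some pure $\mathbf a\perp k$. Take $\mathbf b=(i+j)/\sqrt2$. The group $G$ also contains $(k;k)$ or $(k;(i-j)/\sqrt2)$, so (2) gives an axis point.

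*Simplicity.* Stabilisers embed in the dihedral group $\mathbf L/{\pm1}$. So a non-simple axis point exists exactly when $G$ contains pairs $(\mathbf l;\mathbf r)$ and $(\mathbf a;\mathbf b)$ such that

* $\mathbf l,\mathbf r$ are conjugate in $S^3$ and represent rotations of order $h\ge3$;
* $\mathbf a,\mathbf b$ are pure and orthogonal to the respective rotation axes.

This is impossible for $\mathbb T$. It requires $h\in\{3,4\}$ for $\mathbb O$ and $h\in\{3,5\}$ for $\mathbb I$. It also requires $\mathbf l\in\mathbb Z_{4K}$, and hence $h\mid2K$. For the direct products these requirements are sufficient, which gives the conditions in rows 9, 10 and 14.

In rows 11–13 a suitable $(\mathbf a;\mathbf b)$ with $\mathbf b\notin\mathbb T$ always exists, so only $(\mathbf l;\mathbf r)$ is in question.

* For $h=4$, an element of order eight of $\mathbb Z_{4K}$ must be paired with $\mathbb O\setminus\mathbb T$. This happens exactly in row 12 with $K\equiv2\pmod4$.
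* For $h=3$, an element of order three must be paired with an element of $\mathbb T\setminus\mathbb V$. This happens exactly when $3\mid K$ in rows 11 and 12, and when $9\nmid K$ in row 13.

This gives the remaining conditions, which we now assume.

*The graph in rows 9–13.* By (2), exactly one half-turn at each axis point has the form $(k;\mathbf c)$, and conjugation preserves this form. All such half-turns are conjugate by (P2). In row 13 this uses that $\mathbf c\in\mathbb V$ and that the partners of $\mathbb T$ commute with $k$. Thus a single edge has exactly one end at every vertex, and there are two vertices. The graph is I if the other two half-turns $(\mathbf a;\mathbf b)$ and $(k\mathbf a;\mathbf c\mathbf b)$ at an axis point are conjugate, and II otherwise.

If $K$ is odd, the conjugacy class $\mathbb Z_{2K}\mathbf a$ of $\mathbf a$ in $\mathbf L$ does not contain $\pm k\mathbf a$. The graph is II.

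If $K$ is even, then $e^{\pi k/4}$ lies in $\mathbf L_K$ and conjugates $\mathbf a$ to $k\mathbf a$. Moreover $\mathbf c\in\mathbf R_K$, and $\mathbf b$ is conjugate to $\mathbf c\mathbf b$ under $\mathbf R_K$. In rows 9–12 this follows from (P2). In row 13 we may take $\mathbf c=k$; then $\mathbf b$ and $\mathbf c\mathbf b$ are among the elements $(\pm i\pm j)/\sqrt2$, which are conjugate under $\mathbb V$. The graph is I.

*The graph in row 14.* Since $K$ is odd, the pure elements of $\mathbf L$ form three classes, represented by $i,j,k$. Those of $\mathbb O$ form two classes, which we mark $+$ (in $\mathbb T$) and $-$. So there are at most six edges $i_\pm,j_\pm,k_\pm$, and at most four vertices. Pair the triple $(i,j,k)$ with itself and with the cyclic permutations of $(k,\frac{i+j}{\sqrt2},\frac{j-i}{\sqrt2})$. This produces the vertices
$$\{i_+,j_+,k_+\},\quad\{i_+,j_-,k_-\},\quad\{i_-,j_+,k_-\},\quad\{i_-,j_-,k_+\}.$$
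Any two share an edge, so the graph is III.

In the remaining cases both groups are dihedral. One of the three half-turns (2) then has neither component equal to $\pm k$. After conjugating by a translation, we may assume that it is $(i;i)$. Hence Lemma 2 applies.

**(C) Both groups are dihedral and $W=W_0$.** The four strands are paired by $u_+$ at one end and by $u_-$ at the other. So the graph is non-empty and simple exactly when $\max(d_+,d_-)=2$, and it is then as follows.

| | $u_+\equiv u_-$ | $u_+\not\equiv u_-$ |
|---|---|---|
| $\{d_+,d_-\}=\{1,2\}$ | I | II |
| $d_+=d_-=2$ | IV | III |

It remains to name the groups. Apply Goursat's lemma to the subgroup of translations in $G$. This subgroup contains $(k;k)$ or $(k;-k)$. Its projections therefore have orders divisible by four, and its two kernels contain the same number $\kappa\in\{4,2,1\}$ of powers of $k$. So the kernels are $\mathbb Z_{\kappa K_1}$ and $\mathbb Z_{\kappa K_2}$, with $K_1,K_2$ odd if $\kappa<4$, and the common quotient has order $4r/\kappa$ for some $r$. These are the families in rows 2–4.

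In the coordinates $(2K_1rx,2K_2ry)$, the lattice $\Lambda$ has the basis $(1,s)$, $(0,4r/\kappa)$. With respect to this basis,
$$d_\pm u_\pm=(2K_1r,\beta_\pm),\qquad\beta_\pm=\kappa(\pm K_2-sK_1)/2.$$

For $\kappa=4$ or $2$, both $\beta_\pm$ are even. Then $d_+=d_-=2$ means that $K_1r$ is prime to $\beta_+\beta_-/4$, which is the condition in rows 2 and 3. Since $u_+-u_-=(0,\kappa K_2/2)$, the graphs are IV and III respectively.

For $\kappa=1$, exactly one of $\beta_\pm$ is even. The condition becomes that $K_1r$ is prime to $\beta_+\beta_-/2=-N/8$. One of $u_\pm$ is then $\equiv(0,1)$, and the other is primitive with first coordinate $K_1r$. They are congruent exactly when $r$ is even. This gives row 4.

**(D) Both groups are dihedral and $W\ne W_0$.** Now $S^3/\Gamma$ consists of the region $t<1/2$ modulo $\Gamma_0$, together with the middle torus $t=1/2$ modulo $\Gamma$. Stabilisers on the middle torus embed in the group of linear parts of $W$, a Klein four-group. The axis points there are the rotation centres lying on mirror lines of $W$, and they are simple. So simplicity means $d\le2$, where we write $d=d_+$ and $u=u_+$.

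Let $\frac1m\mathbb Z$ and $\frac1n\mathbb Z$ be the projections of $\Lambda$ to the coordinate axes. We use the coordinates $(X,Y)=(mx,ny)$, in which $du=(m,n)$. The lattice is invariant under $X\mapsto-X$, so it contains $2\mathbb Z^2$. Hence it is $\mathbb Z^2$ or the centred lattice $\{(X,Y)\in\mathbb Z^2:X+Y\text{ even}\}$.

The group $W$ is generated by $W_0$ and a map
$$\sigma(X,Y)=(-X,Y)+w/2.$$
This map conjugates $p\mapsto-p$ to $p\mapsto w-p$. Hence $w\in\Lambda$, and only its class modulo $2\Lambda$ matters. For the centred lattice, $w_2$ is even because $\sigma^2$ is the translation by $(0,w_2)$. So we may take $w=0$ or $w=(2,0)$, and moving the origin to the centre $(\frac12,\frac12)$ reduces the latter to $w=0$. Three types remain.

**(a) $\Lambda=\mathbb Z^2$, $w=0$.** The group $W$ is generated by the reflections in the sides of $[0,\frac12]^2$. The middle torus contributes the boundary of this square, with one strand at each corner. The pairing at $C_+$ matches opposite corners if $u\equiv(1,1)$ and adjacent corners otherwise. For $d=1$ we obtain III and IV respectively. For $d=2$ we obtain V and VI.

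**(b) $\Lambda=\mathbb Z^2$, $w\not\equiv0$.** Every element of $W\setminus W_0$ sends the centres of class $\lambda$ to those of class $\lambda+w$. So no centre lies on a mirror, any mirrors are discarded, and the strands $\lambda$ and $\lambda+w$ are joined at the middle torus. The graph is empty for $d=1$. For $d=2$ it is I if $u\equiv w$ and II otherwise.

**(c) $\Lambda$ centred, $w=0$.** The group $W$ is generated by the reflections in the sides of $[0,1]^2$ and the rotation by $\pi$ about its centre. The boundary of the square becomes a double edge, whose two vertices receive the strands $0$ and $(2,0)$. The other two strands are joined at the centre. For $d=1$ we obtain II. For $d=2$ we obtain VII if $u\equiv(2,0)$, because the other two strands then close up into a loop, and IV otherwise.

Again it remains to name the groups. Put $\mu=e^{\pi k/(2m)}$ and $\nu=e^{\pi k/(2n)}$. By (3), $G$ is generated by
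$$(\mu^{2X};\nu^{2Y})\ \text{ for }(X,Y)\in\Lambda,\qquad(i;i),\qquad(\mu^{w_1}j;-\nu^{w_2}k).$$
In type (b) both $m$ and $n$ are even, since $d=2$. In type (c) they have the same parity. Up to interchanging the two sides, this leaves the following cases.

| Type | Case | $(m,n)$ | Row |
|---|---|---|---|
| (a) | $m,n$ even | $(2K_1,2K_2)$ | 1 |
| (a) | $m$ odd, $n$ even | $(K_1,2K_2)$ | 6a |
| (b) | $w=(1,0)$ | $(K_1,2K_2)$ | 6b |
| (c) | $m,n$ even | $(2K_1,2K_2)$ | 5a, 5b |
| (a) | $m,n$ odd | $(K_1,K_2)$ | 7a |
| (b) | $w=(1,1)$ | $(K_1,K_2)$ | 7b |
| (c) | $m,n$ odd | $(K_1,K_2)$ | 8 |

In the first three lines $(1;k)\in G$, so $\mathbf L_K$ contains $\langle\mathbb Z_{2m},\mu^{w_1}j\rangle$, a conjugate of $\mathbb D_m$. In the first line this group contains $i$, and $G=\mathbb D_m\times\mathbb D_n$. In the next two lines $G$ has index two in $\mathbb D_{2m}\times\mathbb D_n$, with $\mathbf R_K=\mathbb Z_{2n}$. In the fourth line $G$ has index two in $\mathbb D_m\times\mathbb D_n$, with kernels conjugate to $\mathbb D_{m/2}$ and $\mathbb D_{n/2}$. In the last three lines the generators agree, modulo translations in $G$, with those of Section 2.2.

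In types (a) and (b) we have $d=m\wedge n$, and in type (c) we have $d=\frac{m+n}2\wedge\frac{m-n}2$. The conditions in the theorem express $d\le2$, and the graphs follow by substituting $u=(m,n)/d$ in (a)–(c). Only rows 5a and 5b need a comment. There $d=(K_1+K_2)\wedge(K_1-K_2)$. This equals 1 exactly when $K_1,K_2$ are coprime with odd sum. It equals 2 exactly when they are odd and coprime, or are twice a coprime pair with odd sum. Of these two cases, $u=(K_1,K_2)\equiv(2,0)$ holds precisely in the second. **QED**

**Remark 1.** One can check directly that six graphs do not suffice. Let $\Gamma=(\mathbb D_4\mid\mathbb D_2;\mathbb D_8\mid\mathbb D_4)$.

The elements of $\mathbf L$ of order greater than four have order eight and lie outside $\mathbf L_K$. The elements of $\mathbf R$ of order eight lie in $\mathbf R_K$. So every non-trivial element of $\Gamma$ with a fixed unit vector is a half-turn, and the graph is simple.

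The half-turns $(k;k),(k;i),(i;k),(i;i)$ fix axis points and are pairwise non-conjugate, so there are more than two vertices. For $\mathbf a=e^{\pi k/4}i$ and $\mathbf b=e^{\pi k/8}i$, the half-turns $(\mathbf a;\mathbf b)$ and $(k\mathbf a;k\mathbf b)$ fix a common axis point and are conjugate by $(j;e^{\pi k/4})$. So there is a loop. None of I–VI has both a loop and more than two vertices.

**Remark 2.** Rows 1, 3, 9, 11, 12 and 14 agree with Theorem 1 of [8]. The differences are as follows.

* Rows 5b, 7a, 7b, 8 and 13 are not listed there.
* In row 2 the condition $r\wedge(K_2+sK_1)=1$ is missing, and in row 10 the condition $3\nmid K$ is missing.
* The graph given there is II in rows 4 and 6b, IV in row 5a, and III in row 6a.

The next statement is Theorem 2 of [8], written in terms of matrices.

**Theorem 2.** *A finite group $\Gamma^*\subset\mathrm O(4)$ not contained in $\mathrm{SO}(4)$ has a non-empty simple graph if and only if it is conjugate to $\{\mathrm{diag}(1,\pm1,\pm1,\pm1)\}$ or to $\{\mathrm{diag}(\pm1,\pm1,\pm1,\pm1)\}$. The graphs are II and III respectively.*

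**Proof:** For these two groups the fixed-point spaces are coordinate subspaces, and the graphs are as stated.

Conversely, let the graph be non-empty and simple. An element $\sigma\in\Gamma^*$ of determinant $-1$ has eigenvalues $1$ and $-1$. If its other eigenvalues were non-real, it would fix a non-simple axis. Hence every such $\sigma$ is an involution. It follows that conjugation by $\sigma$ inverts every element of $\Gamma=\Gamma^*\cap\mathrm{SO}(4)$, so $\Gamma$ is abelian.

In a suitable basis, the stabiliser of a simple axis point is diagonal with four distinct characters. It therefore contains the group $\Delta$ of matrices $\mathrm{diag}(1,\pm1,\pm1,\pm1)$ of determinant one. By the previous paragraph $\Gamma^*$ centralises $\Delta$, so $\Gamma^*$ is diagonal. Besides the two stated groups, the only candidate is $\langle\Delta,\mathrm{diag}(-1,1,1,1)\rangle$. Its second coordinate axis is a non-simple isotropy axis. **QED**

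### 3.2 Graphs and networks

As in [8], a simple network of (1) is *maximal* if, up to symmetry, it has one equilibrium for each vertex of the graph and one connection for each edge. Its diagram is an orientation of the graph in which every edge lies on a directed cycle. The enumeration in Theorem 3 of [8] survives the correction.

**Theorem 3.** *Graphs I and VII carry no maximal network. For graphs II, III, IV, V and VI, the diagram of a maximal network is, up to isomorphism, one of respectively $1,1,3,3$ and $8$ directed graphs, described in the proof.*

**Proof:** Every cut of the graph must be crossed in both directions. This excludes I and VII, which have a bridge. In II, two edges run one way and the third runs back.

In III the out-degrees must be $2,2,1,1$. Let $1\to2$ join the vertices of out-degree two and let $3\to4$ join the others. This forces $2\to3$, $2\to4$, $1\to3$ and $4\to1$.

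In IV the two single edges cross their cut in opposite directions. Each double edge either follows the resulting direction around the square or forms a directed two-cycle. There are zero, one or two such two-cycles.

In V, record the directions in a $3\times3$ matrix of zeros and ones. No row or column is constant. After interchanging the two parts if necessary, there are three or four ones. Three ones form a permutation matrix. With four ones, exactly one row and one column contain two ones. Their common entry, $0$ or $1$, determines the matrix up to permutations of rows and columns.

In VI we may assume that two edges run from the first triangle to the second and that one returns. The first triangle is either cyclic or has its source at the end of the returning edge, which gives four orientations. Likewise the second triangle has four. The remaining symmetry of the prism reverses an edge of each triangle, so it fixes none of these sixteen orientations. This leaves eight. **QED**

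## 4 Conclusion

We have determined the finite subgroups of O(4) with non-empty simple graphs and found seven graphs. All seven arise from four strands, and the way the strands close up is decided by a lattice modulo 2. The groups with a polyhedral projection contribute only graphs I–III. The additional graph VII has a bridge, so the correction changes the list of groups but adds no new type of maximal network. The stability results of [8] are not considered here.

## References

[1] H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida, Classification of non-free Kleinian groups generated by two parabolic transformations, arXiv:2001.09564, Appendix 1.

[2] J. H. Conway and D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.

[3] W. D. Dunbar, Geometric orbifolds, *Rev. Mat. Univ. Complut. Madrid* 1 (1988), 67–99.

[4] P. Du Val, *Homographies, Quaternions and Rotations*, Clarendon Press, 1964.

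[5] M. Krupa and I. Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry. II, *Proc. Roy. Soc. Edinburgh* A 134 (2004), 1177–1197.

[6] M. Mecchia and A. Seppi, Fibered spherical 3-orbifolds, arXiv:1307.0641.

[7] O. Podvigina and P. Chossat, Simple heteroclinic cycles in $\mathbb R^4$, arXiv:1310.0298.

[8] O. Podvigina and A. Lohse, Simple heteroclinic networks in $\mathbb R^4$, arXiv:1802.05232. All comparisons refer to the arXiv text.

[9] L. Rastanawi and G. Rote, Towards a geometric understanding of the 4-dimensional point groups, arXiv:2205.04965.

[10] N. Sottocornola, Robust homoclinic cycles in $\mathbb R^4$, *Nonlinearity* 16 (2003), 1–24.
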